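\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\sss}{S^{(3)}}
\newcommand{\ccc}{c^{(3)}}
\newcommand{\hhh}{h^{(3)}}
\newcommand{\rrr}{g^{(3)}}
\newcommand{\hc}{h^{\rm conv}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Triplet correlations at fixed pair structure in glass-forming liquids: An exact analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the Lennard-Jones and Weeks-Chandler-Andersen versions of the Kob-Andersen mixture attribute their different triplet structure mostly to amplified pair differences. The rest, measured by the direct triplet correlation function $\ccc$, is regarded as a genuine three-body effect. We show that $\ccc$ itself contains amplified pair structure, and we isolate this part exactly. A sum rule, valid for both models, implies that the convolution approximation is never exact and that $\ccc$ takes both signs in a one-component liquid. For mixtures with hard cores, we construct from the structure factors alone a closure whose error, in a natural norm, is strictly smaller than that of the convolution approximation at every fluid state point. The result extends to steep soft cores. We then prove that this closure exhausts the linear identities between triplet and pair correlations: at any density, the triplet distribution can be displaced in any summable direction compatible with the cores while all pair correlations stay exactly the same. In particular, the pair structure does not bound the triplet correlation length. We discuss the consequences for the low-$k$ peak of $\ccc$ and for mode-coupling theory.
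\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two supercooled liquids can have nearly the same structure factor and relax on very different time scales. The standard example is the Kob-Andersen (KA) mixture~\cite{KA}, whose Lennard-Jones (LJ) version is much slower than its purely repulsive Weeks-Chandler-Andersen (WCA) version~\cite{BT09}. Mode-coupling theory (MCT)~\cite{Gotze}, which takes the pair structure as input, recovers only part of the gap~\cite{BT10}. Locally preferred structures~\cite{C11} and point-to-set lengths~\cite{Hocky} separate the two models more clearly. One would therefore like to know how much a many-body correlation function adds to the pair correlations.

Coslovich~\cite{C13} addressed this question by measuring the triplet structure factors $\sss$ of the two models. He found that their difference is largely reproduced by the convolution approximation~\cite{JF}, which multiplies three pair structure factors and so amplifies small pair discrepancies. The deviation from this approximation, given by the direct triplet correlation function $\ccc$, was taken as the genuine three-body contribution. It showed a broad positive peak at small wave-vectors and angles, slightly higher in the LJ model. Whether this peak, or triplet correlations in general, might carry a new static length was left open.

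Later work has kept this division. Pihlajamaa \textit{et al.}~\cite{Pihlajamaa} derived convolution approximations up to sixth order and interpreted their failure at low $k$, at third and fourth order, as the emergence of true many-body structure. It is also known that $\ccc$ changes the predictions of MCT for silica~\cite{SK} and for hard-sphere mixtures~\cite{Luo}. Many approximations beyond convolution exist, including a factorization ansatz~\cite{BHP}, fundamental measure theory~\cite{Rosenfeld} and three-body extensions of the Percus-Yevick equation~\cite{Wertheim,Attard}. At liquid densities, however, their accuracy is judged by comparison with simulations, case by case.

The meaning of ``genuine'' needs some care. If a liquid is known to be in equilibrium with pair forces, its pair correlations determine the potential~\cite{Henderson}, and in that sense no structure is new. The useful question is which features of the triplet correlations follow from the pair correlations with no assumption on the forces. The closest rigorous result is due to Kuna, Lebowitz and Speer (Proposition 4.1 and Corollary 4.3 of Ref.~\cite{KLS}). They showed that a prescribed pair function with a hard core is compatible with many triplet functions, which differ over a finite range. Their cluster expansion requires a low density: in three dimensions the packing fraction cannot exceed $1/(8e)\approx0.046$.

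In this work we settle the question, as far as linear identities are concerned, with no restriction on the density. We split $\ccc$ into two orthogonal parts. The first is an explicit, nonzero functional of the pair structure, and keeping it always improves on the convolution approximation. The second can be varied in every direction at fixed pair structure, so it is this part, and not $\ccc$, that measures new information. The analysis is entirely analytical.

Section~\ref{sec:results} defines the models and gives the results with their proofs. Section~\ref{sec:conclusions} discusses what they imply for the comparison of glass-formers, and what they leave open.

\section{Models and results}\label{sec:results}

We consider mixtures of finitely many species, with densities $\rho_\alpha>0$, in $d$ dimensions. The pair potentials $u_{\alpha\beta}(r)$ are measured in units of $k_BT$. They vanish beyond a distance $r_c$, satisfy $u_{\alpha\beta}\ge-u_0$, and are stable: the energy of $N$ particles obeys $U\ge-\kappa N$. We allow two kinds of core. With \emph{hard} cores, $u_{\alpha\beta}$ is infinite for $r<a_{\alpha\beta}$, where $a_{\alpha\beta}>0$, and is bounded and piecewise continuous beyond. With \emph{soft} cores, it is continuous for $r>0$ and diverges as an inverse power at the origin. The LJ and WCA models of Ref.~\cite{C13} are of the second kind.

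The label $i$ stands for a position $\br_i$ and a species $\alpha_i$, and $\int di$ includes the sum over species. We write $\rho_i=\rho_{\alpha_i}$, $h_{ij}=g_{ij}-1$ and
\begin{equation}
\hhh=\rrr-1-h_{12}-h_{13}-h_{23}.
\end{equation}
By a \emph{liquid} we mean an infinite-volume Gibbs state that is invariant under Euclidean motions and has the following three properties.
\begin{enumerate}
\item[(a)] Its $m$-particle densities are bounded by $C^m$. This is Ruelle's bound, standard for superstable potentials such as LJ and WCA~\cite{Ruelle70}.
\item[(b)] $|h|$ and $|\hhh|$ are at most $C(1+\ell)^{-s}$ for some $s>2d$, where $\ell$ is the largest distance between the particles involved.
\item[(c)] The eigenvalues of $S_{\alpha\beta}(k)=\delta_{\alpha\beta}+\sqrt{\rho_\alpha\rho_\beta}\,\hat h_{\alpha\beta}(k)$ lie in an interval $[s_-,s_+]$ with $s_->0$.
\end{enumerate}
Conditions (b) and (c) describe a compressible fluid away from criticality, and they ensure that $\ccc$ exists. Nothing is assumed to be small. The cavity functions $e^{u}g$ and $e^{U}\rrr$ are proportional to averages of the Boltzmann factor for inserting two or three particles. That factor is at most exponential in the number of nearby particles, which has all exponential moments by (a). Hence the cavity functions are bounded and continuous.

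Let $K_i$ be the operator that acts on the $i$th argument of a function as
\begin{equation}
(K_if)(i)=f(i)+\int dj\,h_{ij}\,\rho_j f(j).
\end{equation}
In Fourier space it is the matrix $K_{\alpha\beta}(k)=\delta_{\alpha\beta}+\hat h_{\alpha\beta}(k)\rho_\beta$, which is similar to $S(k)$. By (c) and Wiener's lemma, $K_i^{-1}$ is the identity plus an integrable kernel. Thus $K_i$ is invertible on bounded functions and on integrable functions. The triplet Ornstein-Zernike relation~\cite{BHP} reads
\begin{align}
\hhh&=\hc+W\ccc,\qquad W=K_1K_2K_3,\label{eq:oz}\\
\hc&=h_{12}h_{13}+h_{12}h_{23}+h_{13}h_{23}+\int d4\,\rho_4h_{14}h_{24}h_{34}.
\end{align}
It defines $\ccc$ as a bounded function, integrable over the relative coordinates. For one component it is equivalent to
\begin{equation}
\sss(\bk,\bq)=S(k)S(q)S(|\bk+\bq|)\,[1+\rho^2\ccc(\bk,\bq)],
\end{equation}
and the convolution approximation is $\ccc=0$.

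We begin by asking whether $\ccc$ can vanish. The last two terms of $\hc$ add up to $K_3(h_{13}h_{23})$, so Eq.~\eqref{eq:oz} can be rearranged as
\begin{equation}\label{eq:gamma}
\rrr-g_{12}(1+h_{13}+h_{23})=K_3\Gamma,\qquad \Gamma=h_{13}h_{23}+K_1K_2\ccc .
\end{equation}
This form is classical: $\Gamma$ is the functional derivative of $h_{12}$ with respect to the density at 3~\cite{Baxter,Lee}. Suppose that 1 and 2 overlap, or coincide in the case of soft cores. The left-hand side then vanishes for every position and species of particle 3, and inverting $K_3$ gives
\begin{equation}\label{eq:core}
K_1K_2\ccc=-h_{13}h_{23}.
\end{equation}
This has a simple consequence in Fourier space, where $\ccc$ is measured.

\begin{theorem}\label{th:sum}
For hard or soft cores, and for every $\bk$,
\begin{equation}\label{eq:sum}
\sum_{\alpha'\beta'}\int\frac{d\bq}{(2\pi)^d}\,K_{\alpha\alpha'}(q)K_{\beta\beta'}(|\bk+\bq|)\,\ccc_{\gamma\alpha'\beta'}(\bk,\bq)
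=-\int d\br\,e^{i\bk\cdot\br}h_{\alpha\gamma}(r)h_{\beta\gamma}(r),
\end{equation}
where the $\bq$ integral is defined with a factor $e^{-\delta q^2}$ and $\delta\to0$. For $\alpha=\beta=\gamma$ the right-hand side is negative at $k=0$ and positive on a nonempty open set of $k$. In particular, the convolution approximation is never exact. In a one-component liquid, for every $k$ in that set there is a $\bq$ with $\ccc(\bk,\bq)>0$.
\end{theorem}

\begin{pf}
Put particle 2 at the origin. The left-hand side of Eq.~\eqref{eq:gamma} tends to zero pointwise as $\br_1\to0$. It equals $\hhh-h_{12}(h_{13}+h_{23})$, so by (b) it is dominated by an integrable function of $\br_3$. Therefore $\int d3\,|\Gamma|\to0$. Also $h_{13}h_{23}\to h_{\alpha\gamma}h_{\beta\gamma}$ in $L^1(d\br_3)$.

It follows that the Fourier transform of $K_1K_2\ccc$ with respect to $\br_3$ is continuous at $\br_1=0$, where it equals the right-hand side of Eq.~\eqref{eq:sum}. It is also bounded and integrable in $\br_1$. Fourier inversion with a Gaussian factor gives Eq.~\eqref{eq:sum}.

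Let $F$ be the Fourier transform of $h^2$, with $h=h_{\alpha\alpha}$. It is continuous, and $F(0)>0$. Suppose that $F\ge0$ everywhere. Since $h^2$ is continuous near the origin and $h(0)^2=1$, $F$ is integrable, and for small $r$
\[
\int\frac{d\bk}{(2\pi)^d}\,(1-\cos\bk\cdot\br)F(k)=1-h(r)^2=g(r)[2-g(r)]=o(r^2).
\]
Dividing by $r^2$ and using Fatou's lemma gives $F=0$, a contradiction. The last statement follows because the weight $S(q)S(|\bk+\bq|)$ is positive.
\end{pf}

Positive values of $\ccc$ are therefore required by the pair structure. To see where they are expected, suppose that $h^2$ is concentrated in a narrow first peak at $r=r_0$, with $d=3$. The right-hand side of Eq.~\eqref{eq:sum} is then close to $-(\int h^2d\br)\sin(kr_0)/(kr_0)$. This is positive for $\pi<kr_0<2\pi$, below the main peak of $S(k)$, and it grows as the first peak sharpens. These trends resemble those reported in Ref.~\cite{C13}. The comparison is only indicative, since the sum rule does not resolve $\bq$. We return to the small-angle peak below.

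Can two liquids at least share the same $\ccc$, so that their triplet differences come entirely from the structure factors in Eq.~\eqref{eq:oz}? For hard cores there is an explicit obstruction.

\begin{theorem}\label{th:contact}
Consider two liquids with the same hard cores and arbitrary tails. Let $G$ and $G'$ be their contact values of $g_{\alpha\gamma}$. Then, in real space,
\begin{equation}\label{eq:contact}
\|\Delta\ccc_{\alpha\alpha\gamma}\|_\infty\ \ge\ \tfrac14\,(G+G')\,|G-G'| .
\end{equation}
\end{theorem}

\begin{pf}
Put particle 3, of species $\gamma$, at the origin. Take a ball of radius $\delta<a_{\alpha\alpha}/2$ centered on the sphere $r=a_{\alpha\gamma}$. Let $\chi$ be the uniform probability density on the part of the ball outside the sphere, minus the uniform probability density on the part inside. Then $\|\chi\|_1=2$, $\int\chi=0$, and $\int\chi h_{\alpha\gamma}\to G$ as $\delta\to0$.

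Two particles of species $\alpha$ in this ball overlap, so we may integrate Eq.~\eqref{eq:core} against $\chi(\br_1)\chi(\br_2)$. Because $\int\chi=0$, every partial function $h$ satisfies
\[
\|h*\chi\|_1\le2\sup_{|\mathbf v|\le\delta}\|h(\cdot-\mathbf v)-h\|_1\longrightarrow0 .
\]
As $\ccc$ is bounded, only the identity parts of $K_1$ and $K_2$ survive. Hence
\[
\lim_{\delta\to0}\int d\br_1d\br_2\,\chi(\br_1)\chi(\br_2)\,\ccc_{\alpha\alpha\gamma}(\br_1,\br_2,0)=-G^2 .
\]
Subtract the same identity for the second liquid and use $\|\chi\|_1^2=4$.
\end{pf}

Thus, whenever attractions change the contact value, they change $\ccc$ at first order, with a gain proportional to the height of the first peak. A difference in $\ccc$ is not in itself evidence of structure beyond the pair level.

We now extract all the information that exclusion provides. Let $\cH$ be the Hilbert space of real functions $f(1,2,3)$ that are invariant under permutations and Euclidean motions, with scalar product
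\begin{equation}
\langle f,f'\rangle=\sum_{\alpha_1}\int d2\,d3\,\rho_1\rho_2\rho_3\,ff'
\end{equation}
and norm $\|\cdot\|$. By Plancherel's theorem and (c), $W$ is self-adjoint on $\cH$ and $s_-^3\le W\le s_+^3$. We measure errors in the equivalent norm $\|f\|_W^2=\langle f,Wf\rangle$. For one component, an error $\delta\ccc$ and the resulting error $\delta\sss$ are related by
\begin{equation}\label{eq:norm}
\|\delta\ccc\|_W^2=\frac1\rho\int\frac{d\bk\,d\bq}{(2\pi)^{2d}}\,\frac{|\delta\sss(\bk,\bq)|^2}{S(k)S(q)S(|\bk+\bq|)} .
\end{equation}

This norm is the natural one for MCT. With $\bp=\bk-\bq$, pair direct correlation function $c(k)$ and correlators $0\le\phi\le1$, the memory kernel is~\cite{Gotze}
\begin{equation}
m_k=\frac\rho2\int\frac{d\bq}{(2\pi)^d}\,S(k)S(q)S(p)\left[\frac{\bk\cdot\bq\,c(q)+\bk\cdot\bp\,c(p)}{k^2}+\rho\,\ccc(\bq,\bp)\right]^2\phi_q\phi_p .
\end{equation}
Since $\sqrt{m_k}$ is a weighted $L^2$ norm of the bracket, the triangle inequality gives, at fixed $\phi$,
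\begin{equation}\label{eq:mct}
\int\frac{d\bk}{(2\pi)^d}\,\bigl(\delta\sqrt{m_k}\bigr)^2\le\tfrac12\|\delta\ccc\|_W^2 .
\end{equation}

Let $\Omega$ be the set of triplets in which at least one pair has $r_{ij}<a_{\alpha_i\alpha_j}$, and let $P$ be multiplication by its indicator. For the LJ and WCA models we choose $a_{\alpha\beta}=\lambda\sigma_{\alpha\beta}$ with $\lambda<1$, where $\sigma_{\alpha\beta}$ are the LJ diameters. In a triplet of $\Omega$, let $ij$ be the pair with the smallest ratio $r_{ij}/a_{\alpha_i\alpha_j}$ and let $l$ be the third particle. Define on $\Omega$
\begin{equation}\label{eq:b}
b=-h_{il}-h_{jl},\qquad E=\hhh-b=\rrr-g_{ij},
\end{equation}
and set both to zero outside $\Omega$. They belong to $\cH$, and $b$ involves pair functions only. For hard cores $E=0$.

For any approximation $\tilde c\in\cH$ to $\ccc$, the residual
\begin{equation}
\cR[\tilde c]=P\,(b-\hc-W\tilde c)
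\end{equation}
measures how badly it violates exclusion. The operator $A=PWP$ is at least $s_-^3$ on $P\cH$, so it is invertible there. We define
\begin{equation}\label{eq:closure}
\Pi\tilde c=\tilde c+A^{-1}\cR[\tilde c],\qquad D[\tilde c]=\|\Pi\tilde c-\tilde c\|_W,\qquad c^*=\Pi0=A^{-1}P(b-\hc).
\end{equation}
None of these quantities requires triplet data. The closure $c^*$ is the unique function that vanishes outside $\Omega$ and has zero residual. The idea of fixing a direct function inside the core by an exclusion condition comes from the Percus-Yevick and optimized random phase approximations and their extensions~\cite{AC,Wertheim,Attard}. Here the pair structure is exact and the problem is linear, which allows an exact comparison of errors.

\begin{theorem}\label{th:closure}
(i) For hard cores and every $\tilde c\in\cH$,
\begin{equation}\label{eq:pyth}
\|\ccc-\Pi\tilde c\|_W^2=\|\ccc-\tilde c\|_W^2-D[\tilde c]^2 .
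\end{equation}
So $\Pi$ strictly improves every approximation that violates exclusion, and $D[\tilde c]$ is a lower bound on the error of $\tilde c$. Moreover $D[0]>0$, so that $c^*$ is strictly more accurate than the convolution approximation, and
\begin{equation}\label{eq:cea}
\|\ccc-c^*\|_W\le\|(1-P)\ccc\|_W .
\end{equation}

(ii) For the LJ and WCA models, the two sides of Eq.~\eqref{eq:pyth} differ by at most $C\eta^{1/2}D[\tilde c]$. Here $\eta=\max_{\alpha\beta}e^{-u_{\alpha\beta}(\lambda\sigma_{\alpha\beta})}$, and $C$ depends on the state point but not on $\lambda$ or $\tilde c$. For all sufficiently small $\lambda$, $c^*$ is again strictly more accurate than the convolution approximation.
\end{theorem}

\begin{pf}
Let $v=A^{-1}\cR[\tilde c]\in P\cH$. Equations~\eqref{eq:oz} and \eqref{eq:b} give $PW(\ccc-\tilde c)=\cR[\tilde c]+E$, and hence
\begin{equation}\label{eq:orth}
PW(\ccc-\Pi\tilde c)=E .
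\end{equation}
Expanding the square of $\ccc-\tilde c=(\ccc-\Pi\tilde c)+v$, we obtain
\begin{equation}\label{eq:pythE}
\|\ccc-\tilde c\|_W^2=\|\ccc-\Pi\tilde c\|_W^2+D[\tilde c]^2+2\langle v,E\rangle .
\end{equation}

For hard cores this is Eq.~\eqref{eq:pyth}. Equation~\eqref{eq:orth} then says that $c^*$ is the $W$-orthogonal projection of $\ccc$ on $P\cH$. It is therefore at least as close to $\ccc$ as $P\ccc$ is, which proves Eq.~\eqref{eq:cea}. When 1 and 2 overlap, Eq.~\eqref{eq:core} gives $W\ccc=-K_3(h_{13}h_{23})$. This is nonzero on a set of positive measure, because $K_3$ is invertible and $h_{13}h_{23}=1$ when all three particles overlap. Hence $\cR[0]=PW\ccc\ne0$ and $D[0]>0$.

For soft cores, the bounds on the cavity functions give $\|E\|_\infty\le C\eta$. Condition (b) bounds the $L^1$ norm of $E=P\hhh-b$ uniformly in $\lambda<1$. So $\|E\|\le C\eta^{1/2}$, and the first claim follows from $\|v\|\le s_-^{-3/2}D[\tilde c]$.

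The function $W\ccc=\hhh-\hc$ is now continuous. By Eq.~\eqref{eq:core} it is nonzero at some triplet with $\br_1=\br_2$. Thus $\|PW\ccc\|\ge C'\lambda^{d/2}$ for small $\lambda$, with $C'>0$, and
\[
D[0]\ge s_+^{-3/2}\|\cR[0]\|\ge s_+^{-3/2}\bigl(C'\lambda^{d/2}-C\eta^{1/2}\bigr).
\]
Since $\eta$ vanishes faster than any power of $\lambda$, the term $D[0]^2$ exceeds $2|\langle v,E\rangle|$ in Eq.~\eqref{eq:pythE} when $\lambda$ is small.
\end{pf}

For the KA parameters at $T=0.45$, the choice $\lambda=0.75$ already gives $\eta<e^{-100}$, although we have not evaluated $C$. For brevity we state the remaining consequences of Theorem~\ref{th:closure} for hard cores.

The inverse in Eq.~\eqref{eq:closure} need not be formed. The iteration $\tilde c\mapsto\tilde c+s_+^{-3}\cR[\tilde c]$ multiplies the residual by $1-s_+^{-3}A$, so it converges to $\Pi\tilde c$ with ratio at most $1-(s_-/s_+)^3$. Expanding the square as above shows that each step lowers $\|\ccc-\tilde c\|_W^2$ by at least $s_+^{-3}\|\cR[\tilde c]\|^2$. One gains accuracy even if the iteration is stopped early.

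We can now state the amplification of pair differences exactly. Take a reference liquid with direct function $\ccc_0$, and a second liquid with the same densities and cores. Let $\Delta$ denote the difference between them. Apply Theorem~\ref{th:closure} to the second liquid with $\tilde c=\ccc_0$. Since $\ccc_0$ has zero residual in the reference liquid,
\begin{equation}\label{eq:amp}
\Delta\ccc=A^{-1}P\bigl[\Delta b-\Delta\hc-(\Delta W)\ccc_0\bigr]+c^{\rm rest},\qquad PWc^{\rm rest}=0 .
\end{equation}
Here $A$ and $W$ refer to the second liquid, and the two terms are $W$-orthogonal. The first is forced by $\Delta h$ and needs no triplet data on the second liquid. Identifying $\Delta\ccc$ with a genuine three-body difference counts this term as new information.

How much of $\ccc$ does the closure capture? Two cases can be worked out, and both display a positive peak on the cut $k=q$, $\theta=0$, where $\theta$ is the angle between $\bk$ and $\bq$. This is the small-angle edge of the slices shown in Ref.~\cite{C13}. We set the core diameter to one.

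The first case is the hard-rod fluid. Its exact excess free energy is $-\int n_0\ln(1-n_1)\,dx$, where $n_0$ and $n_1$ are convolutions of the density with weights whose Fourier transforms are $\cos(k/2)$ and $2\sin(k/2)/k$~\cite{Percus}. Both weights are supported in $[-\frac12,\frac12]$. The function $\ccc$ is minus the third functional derivative, so it vanishes outside $\Omega$. By Eq.~\eqref{eq:cea}, \emph{$c^*$ is exact at every density}. Carrying out the derivatives gives
\begin{equation}\label{eq:rods}
\ccc(k,k)=-\frac{2(1-\cos k)}{k^2}\left[\frac{1+2\cos k}{(1-\rho)^2}+\frac{2\rho\sin k}{k\,(1-\rho)^3}\right].
\end{equation}
This is negative as $k\to0$. It is positive for $\pi<k<4\pi/3$, below the position $2\pi$ that the main peak of $S(k)$ approaches at close packing, and it grows there as $(1-\rho)^{-3}$. A growing positive peak at low $k$ can thus occur in a liquid whose $\ccc$ has a fixed range and coincides with $c^*$.

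The second case is the dilute hard-sphere fluid in $d=3$. At small $\rho$, the functions $h$ and $\hhh$ have Mayer series that converge in $L^1$ and in $L^\infty$ (Chap.~4 of Ref.~\cite{Ruelle69}). By Eq.~\eqref{eq:oz}, so does $\ccc$. Its coefficient of order $\rho^m$ is a sum of two-connected graphs with three roots and $m$ field points~\cite{HM}. Every vertex of such a graph has at least two neighbors. For $m\le1$ there is therefore a bond between roots, and the graph vanishes outside $\Omega$. Equation~\eqref{eq:cea} gives
\begin{equation}
\|\ccc-c^*\|_W\big/\|\ccc\|_W=O(\rho^2),
\end{equation}
whereas the same ratio is one for the convolution approximation.

As $\rho\to0$, $\ccc$ tends to $-1$ on mutually overlapping triplets and to zero elsewhere. Put particle 3 at the origin and let $x=|\br_1+\br_2|$. At fixed $\br_1+\br_2$, the volume available to $\br_1-\br_2$ is
\[
V(x)=2\pi\int_0^\infty\bigl[\min\{1-z^2,\,4-(z+x)^2\}\bigr]_+\,dz .
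\]
The Jacobian of this change of variables is $1/8$, and an integration by parts yields
\begin{equation}\label{eq:dilute}
\ccc(k,k,\theta=0)=-\frac{\pi^2}{k^3}\int_1^2M(x)\,\varphi(kx)\,dx,\qquad\varphi(y)=\sin y-y\cos y .
\end{equation}
Here $M=-V'/2\pi$ equals $1-(3-x^2)^2/(4x^2)$ for $1\le x\le\sqrt3$ and $4-x^2$ for $\sqrt3\le x\le2$. At $k=0$ we recover the known value $-5\pi^2/6$.

Now take $k=3.8$, and use $\varphi'(y)=y\sin y$ and $0\le M\le1$. On $[1,1.2]$ we have $\varphi(kx)<2.4$, and on $[1.2,2]$ we have $\varphi(kx)<0$. On $[1.4,1.8]$ we have $\varphi(kx)<-3.8$ and $M\ge0.76$. The integral is thus smaller than $0.48-1.15$, and $\ccc$ is positive. A positive small-angle lobe is already present in the dilute gas, where $\ccc=h_{12}h_{13}h_{23}$.

We finally turn to the converse question. Could further identities fix a part of the remainder $\ccc-c^*$? To exclude this, one must change the triplet correlations of a dense liquid without changing its pair correlations at any distance. The next theorem does so at every order $n$.

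\begin{theorem}\label{th:free}
Take a liquid with hard or soft cores, and let $n\ge3$. Let $t(1,\dots,n)$ be invariant under permutations and Euclidean motions, with
\begin{equation}\label{eq:t}
|t|\le e^{-U(1,\dots,n)}\psi(\ell),
\end{equation}
where $\psi$ is bounded and nonincreasing and $\int_0^\infty\psi(\ell)\,\ell^{(n-1)d-1}d\ell<\infty$. There is an $\epsilon_0>0$, depending only on the liquid, $n$ and $\psi$, with the following property. For every $|\epsilon|\le\epsilon_0$ there is a homogeneous, isotropic point process whose correlation functions of order less than $n$ are exactly those of the liquid, and whose $n$-particle distribution function is $g^{(n)}+\epsilon t$.
\end{theorem}

We will modify the liquid inside rare cavities that do not interact with their surroundings. The modification is an $n$th finite difference, which no observable of lower order can detect. Baddeley and Silverman~\cite{BS} used a cell-by-cell modification in a similar spirit to imitate the second moments of an ideal gas.

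\begin{pf}
\textit{Step 1: choice of cavities.} Let $B(\by)$ be the ball of unit volume centered at $\by$, and let $r_B$ be its radius. For a tuple $Y=(\by_1,\dots,\by_n)$ of diameter $\ell(Y)$, define the cavity $\Lambda_Y=\bigcup_iB(\by_i)$, its $r_c$-neighborhood $\Lambda_Y^+$, and the weight
\[
w(Y)=\psi\bigl(\max\{\ell(Y)-2r_B,0\}\bigr).
\]
Then $I=\int w\,d\by_2\cdots d\by_n$ is finite. Moreover, $|t|\le e^{-U}w(Y)$ whenever $\br_i\in B(\by_i)$ for all $i$.

Draw a Poisson process of tuples with intensity $w(Y)\,dY$. Retain a tuple if its set $\Lambda^+_Y$ meets that of no other tuple. The mean number of tuples in conflict with a given $Y$ is at most $n^2Iv_1$, where $v_1$ is the volume of a ball of radius $2(r_B+r_c)$. So $Y$ is retained with a probability $p_1(Y)\ge e^{-n^2Iv_1}$.

\textit{Step 2: isolation.} Call a cavity isolated if the liquid has no particle in $\Lambda_Y^+\setminus\Lambda_Y$, and let $p_2(Y)$ be the probability of this event. The $r_c$-neighborhood of $\Lambda_Y^+$ has volume at most $v_2$, a constant independent of $Y$. Let $\rho$ be the total density. By Markov's inequality, with probability at least $1/2$ this neighborhood contains at most $2\rho v_2$ particles outside $\Lambda_Y^+$.

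Given such an exterior, the probability that $\Lambda_Y^+$ is empty is the inverse of its grand partition function. Stability and $u\ge-u_0$ then give
\[
p_2(Y)\ge\tfrac12\exp\bigl(-zv_2\,e^{\kappa+2\rho v_2u_0}\bigr),
\]
where $z=\sum_\alpha z_\alpha$ is the sum of the activities. This bound does not depend on $Y$.

By the Gibbs property, the content of an isolated cavity follows the grand-canonical law $Q_Y$ with empty surroundings. Its density on $m$-particle configurations is
\begin{equation}\label{eq:Q}
\frac{z_{\alpha_1}\cdots z_{\alpha_m}}{m!\,\Xi_Y}\,e^{-U(1,\dots,m)},\qquad\Xi_Y\le\exp(nze^{\kappa}).
\end{equation}

\textit{Step 3: the modification.} For $w(Y)>0$, define a signed measure on configurations in $\Lambda_Y$ by
\begin{equation}\label{eq:nu}
\nu_Y=\frac{\epsilon}{n!\,w\,p_1p_2}\int d1\cdots dn\;t\prod_{i=1}^n\rho_i\mathbf 1_{B(\by_i)}(\br_i)\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\delta_J .
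\end{equation}
Here $\delta_J$ is the point mass on the configuration made of the particles in $J$. The total mass of $\nu_Y$ is zero.

We have $U(1,\dots,n)\ge U(J)-n^2u_0$. Together with Steps 1 and 2, this shows that the term $J$ of Eq.~\eqref{eq:nu} has a density at most $C|\epsilon|e^{-U(J)}$ in absolute value, with $C$ independent of $Y$. Comparing with Eq.~\eqref{eq:Q}, we find an $\epsilon_0>0$ such that $|\nu_Y|\le Q_Y$ for all $Y$ and all $|\epsilon|\le\epsilon_0$. Then $Q_Y+\nu_Y$ is a probability law.

Now draw a configuration of the liquid, independently of the tuples. In every retained cavity that is isolated, replace the content by an independent sample of $Q_Y+\nu_Y$. The retained sets $\Lambda_Y^+$ are disjoint, so these replacements do not interfere. The rule commutes with Euclidean motions, and the resulting process is homogeneous and isotropic.

\textit{Step 4: correlations.} Let $f$ be a bounded symmetric function of $m\le n$ particles, supported in a bounded region. Let $\Phi$ be the sum of $f$ over ordered $m$-tuples of distinct particles, so that its mean is $\int f\rho_1\cdots\rho_m\,g^{(m)}$. For any background configuration $X$, inclusion-exclusion gives
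\begin{equation}\label{eq:diff}
\sum_J(-1)^{n-|J|}\,\Phi(X\cup J)=\begin{cases}0,&m<n,\\ n!\,f(1,\dots,n),&m=n.\end{cases}
\end{equation}
Indeed, a term of $\Phi$ survives the alternating sum only if it contains all $n$ added particles.

Only a bounded number of retained cavities meet the support region of $f$, because they are disjoint. Condition on the tuples and on the liquid outside those cavities. Their contents are then independent, and Step 3 adds $\nu_Y$ to the law of each isolated one. Expand the product of these laws. The term with no factor $\nu$ gives the original mean of $\Phi$.

By Eq.~\eqref{eq:diff}, integrating $\Phi$ against one $\nu_Y$ gives a number that does not depend on the other particles. Terms with two or more factors $\nu$ therefore vanish, since each $\nu$ has zero mass. For $m<n$ the terms with one factor vanish too, and the correlations are unchanged.

For $m=n$, averaging over the liquid multiplies the term of $Y$ by $p_2(Y)$. By the Mecke formula~\cite{LP}, averaging over the tuples replaces the sum over retained $Y$ by $\int dY\,w\,p_1$. The factors $w\,p_1p_2$ cancel, and the mean of $\Phi$ changes by
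\[
\epsilon\int d1\cdots dn\,\rho_1\cdots\rho_n\,t\,f\int dY\prod_i\mathbf 1_{B(\by_i)}(\br_i)=\epsilon\int d1\cdots dn\,\rho_1\cdots\rho_n\,t\,f .
\]
Tuples with $w=0$ may be included in this integral, since $t$ vanishes on their balls. As $f$ is arbitrary, $g^{(n)}$ changes by exactly $\epsilon t$.
\end{pf}

Together, Theorems~\ref{th:closure} and \ref{th:free} give the announced decomposition.

\begin{theorem}\label{th:complete}
Take a liquid with hard cores. Consider all homogeneous, isotropic point processes that satisfy (b) and have the same densities and pair correlations as the liquid, and define their $\ccc$ by Eq.~\eqref{eq:oz}.

(i) For $f\in\cH$, the average $\langle f,\hhh\rangle$ is the same in all these processes if and only if $f$ vanishes outside $\Omega$.

(ii) The smallest closed affine subspace of $\cH$ that contains all their functions $\ccc$ is $c^*+\mathcal N$, where $\mathcal N=\{f:PWf=0\}$. Its unique element of least $W$-norm is $c^*$.
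\end{theorem}

\begin{pf}
None of these processes has overlapping particles, so $P\hhh=b$ in all of them. This proves the ``if'' part of (i). By Eq.~\eqref{eq:orth}, it also shows that $\ccc\in c^*+\mathcal N$.

Conversely, apply Theorem~\ref{th:free} with $t={\rm sgn}(f)\,e^{-U}\mathbf 1_{\ell\le L}$. If $\langle f,t\rangle=0$ for every $L$, then $|f|e^{-U}=0$ almost everywhere, so $f=Pf$. This proves (i).

The corresponding changes of $\ccc$ are $\epsilon W^{-1}t$. We have just shown that a function $W$-orthogonal to all of them lies in $P\cH$. Their closed span therefore contains the $W$-orthogonal complement of $P\cH$, which is $\mathcal N$. Finally, $c^*\in P\cH$ is $W$-orthogonal to $\mathcal N$, so it has the least norm.
\end{pf}

Theorem~\ref{th:free} also bears on static lengths, and it applies to the LJ and WCA models as they stand. Choose $t=e^{-U}e^{-\ell/\xi}$, with $\xi$ as large as we please, or $t=e^{-U}(1+\ell)^{-s}$ with $s>2d$. The resulting process has exactly the pair correlations of the liquid, while its triplet correlations acquire a term of range $\xi$, or a power-law tail. No bound on the triplet correlation length can therefore follow from the pair structure alone. In the same way, $S$ and $\sss$ together do not bound the range of four-point correlations.

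\section{Conclusions}\label{sec:conclusions}

Comparisons of glass-forming liquids have treated the convolution approximation as the pair contribution to the triplet structure, and $\ccc$ as the genuine remainder~\cite{C13,Pihlajamaa}. We have shown that the dividing line lies elsewhere. The convolution approximation is incompatible with a repulsive core. The pair structure forces a nonzero part $c^*$ of the direct triplet function, given by Eq.~\eqref{eq:closure}, and for hard cores it imposes no linear identity on the orthogonal part $\ccc-c^*$. The amplification found in Ref.~\cite{C13} thus acts twice: through the three structure factors, and inside $\ccc$, as Eqs.~\eqref{eq:contact} and \eqref{eq:amp} show.

A positive low-$k$ peak of $\ccc$ does not by itself indicate a new static length. In the hard-rod fluid such a peak grows without bound while $\ccc$ keeps a fixed range and equals $c^*$. On the other hand, the pair structure cannot rule out a longer triplet length. For dynamic theories, $c^*$ supplies a triplet vertex that needs no input beyond that of standard MCT and lowers the bound \eqref{eq:mct} on the error of the memory kernel. This concerns the static input only, and says nothing about the factorization of dynamic correlations.

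Our results have definite limits. We have not computed which fraction of the measured difference between the LJ and WCA models is carried by $c^*$. The norm $\|\cdot\|_W$ gives little weight to regions where $S(k)$ is small, so a gain in that norm does not guarantee pointwise accuracy at the low-$k$ peak. The amplitude $\epsilon_0$ obtained in Theorem~\ref{th:free} is very small at liquid densities, and inequalities may still confine the free part tightly. The processes constructed there are also not equilibrium liquids with pair forces, so they do not decide whether a triplet length actually grows in the KA mixture. Subtracting $c^*$ from the measured $\ccc$ of the two models, as a function of temperature, would be a direct way to address these points.

\end{document}
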